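\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A short proof for the Fréchet distance oracle in 1D}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Fréchet distance, distance oracle, time series}

\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
Blank and Driemel showed in 2024 that a 1-dimensional curve with $n$ vertices can be preprocessed in $\Oh(n\log n)$ time so that its continuous Fréchet distance to any query curve with $m\le n$ vertices can be computed exactly in $\Oh(m^2\log^2 n)$ time. We give a short, self-contained proof of this theorem. Its main step is one local operation: inside a suitable rectangle of the free space diagram, a monotone path is replaced by three axis-parallel segments. The same operation serves for the interior and the ends of the curves. The data structure is a balanced binary tree and a sorted array, so its size is $\Oh(n)$ instead of $\Oh(n\log n)$. It also answers subcurve queries and needs no general position assumption.
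\end{abstract}

\section{Introduction}
The algorithm of Alt and Godau~\cite{AG95} computes the Fréchet distance of two polygonal curves with $n$ and $m\le n$ vertices in $\Oh(nm\log n)$ time. Logarithmic factors can be saved, see Chan and Hair~\cite{CH26}. However, Bringmann~\cite{B14} proved that time $\Oh((nm)^{1-\varepsilon})$ in the plane would refute the Strong Exponential Time Hypothesis, even if $m=n^\alpha$ for a fixed $\alpha\in(0,1)$. For $m=n$ this bound also holds on the line~\cite{BOS19}. Blank and Driemel~\cite{BD24} discovered that imbalanced instances on the line are an exception: they can be solved in $\Oh(n\log n+m^2\log^2 n)$ time. This paper gives a simpler proof of their result.

\subparagraph*{Signatures and visiting orders}
The proof in~\cite{BD24} describes both curves by the \emph{signatures} of Driemel, Krivo\v{s}ija and Sohler~\cite{DKS16}. It characterizes the Fréchet distance by \emph{coupled visiting orders}, which extend the visiting orders of Bringmann, Driemel, Nusser and Psarros~\cite{BDNP22}. To obtain a matching from such an order, it first brings the order into a normal form and then checks, case by case, the hypotheses of a traversal lemma adapted from~\cite{BDNP22}. The ends of the curves need a second algorithm with its own analysis. Blank, Conradi, Driemel, Kolbe, Nusser and Richter~\cite{BCDKNR25} later described the ends by extreme points and \emph{deadlocks}, but they rely on the characterization from~\cite{BD24}. We are not aware of another proof.

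We keep the plan of Blank and Driemel: match only a few vertices, in a consistent order, and find such a partial matching by dynamic programming over large cells. What changes is how the partial matching is completed. We add the missing vertices one at a time, always by the same operation (\cref{l:reroute}). This operation lets one curve wait at its lowest point, an idea known from separated 1-dimensional curves~\cite{BK17,HKOS25}. We show that it applies locally around every missing vertex. For the ends it then suffices to compare minima and maxima of prefixes and suffixes, a condition close in spirit to the absence of deadlocks.

\subparagraph*{Fréchet distance oracles}
In higher dimensions, Driemel and Har-Peled~\cite{DH13} answer distance queries up to a constant factor with near-linear space. The exact oracle of Cheng and Huang~\cite{CH24} has a space bound whose exponent grows with $m$. The exact 1-dimensional oracle of~\cite{BD24} has size $\Oh(n\log n)$. It combines the signature hierarchy of~\cite{DKS16}, layered range trees and selection in sorted matrices. We use none of these three tools.

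\subparagraph*{Distance approximation}
Blank~\cite{B26} gave a $(3+\varepsilon)$-approximation in $\Oh((n+m^2)\log n)$ time in any dimension. The same paper shows that, under the Orthogonal Vectors Hypothesis, the \emph{discrete} Fréchet distance in 1D cannot be approximated within a constant factor below $2$ in time $\Oh((nm)^{1-\varepsilon})$. It is therefore important that we work with the continuous distance.

\subparagraph*{Our Results}
We prove the main theorem of~\cite{BD24} with linear space (\cref{t:oracle}): preprocessing takes $\Oh(n\log n)$ time, an exact query takes $\Oh(m^2\log^2 n)$ time, and $m$ is not fixed in advance. The same data structure handles subcurves (\cref{t:subcurve}). Blank and Driemel also bound the decision time in terms of the signature sizes. We recover that bound in \cref{s:appendix}, which the main proof does not use.

\section{Preliminaries}
We work in the real RAM model. A \emph{time series} of complexity $n\ge2$ is a function $P\colon[1,n]\to\mathbb{R}$ that is affine on each \emph{edge} $[i,i+1]$. Its \emph{vertices} are $P(1),\dots,P(n)$, and $P[s,s']$ is its restriction to $[s,s']$. Throughout, $Q$ is a second time series, of complexity $m$.

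We order the points of $[1,n]\times[1,m]$ coordinatewise, and say that $(s,t)$ lies in \emph{column} $s$ and \emph{row} $t$. A \emph{path} is a continuous curve from $(1,1)$ to $(n,m)$ that is non-decreasing in both coordinates. Given $\delta\ge0$, the point $(s,t)$ is \emph{free} if $|P(s)-Q(t)|\le\delta$. The \emph{Fréchet distance} $d_F(P,Q)$ is the least $\delta$ for which there is a \emph{free path}, that is, a path all of whose points are free. A path, free or not, \emph{visits} a row or column if it contains a free point of it.

\begin{observation}\label{o:visit}
If $(1,1)$ and $(n,m)$ are free and some path visits all integer rows and all integer columns, then $d_F(P,Q)\le\delta$.
\end{observation}
\begin{proof}
Take $(1,1)$, $(n,m)$ and a free point of the path in each integer row and column, and sort these points along the path. Consecutive points lie in a common square $[i,i+1]\times[j,j+1]$. There $P(s)-Q(t)$ is affine, so the segment joining them is free.
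\end{proof}

\subsection{Range queries}
The \emph{drop} of $P$ on an interval is the maximum of $P(u)-P(v)$ over all $u\le v$ in the interval. The \emph{rise} is the maximum of $P(v)-P(u)$. If the interval has integer ends, both are attained at integers.

\begin{lemma}\label{l:tree}
In $\Oh(n)$ time one can build a tree of size $\Oh(n)$ that finds in $\Oh(\log n)$ time
\begin{enumerate}[(a)]
\item the minimum, maximum, drop and rise of $P$ between two given vertices, together with indices attaining them, and
\item the first vertex after, or the last vertex before, a given position that satisfies a given inequality $P(i)<x$, $P(i)\le x$, $P(i)\ge x$ or $P(i)>x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a balanced binary tree on the vertices and store at each node the answer to (a) for its range. The answers for two adjacent ranges combine in constant time. For instance, the drop is the largest of the left drop, the right drop, and the left maximum minus the right minimum. Every range is a disjoint union of $\Oh(\log n)$ node ranges, which gives (a). For (b), find the nearest of these nodes whose minimum or maximum satisfies the inequality, and descend into it.
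\end{proof}

\subsection{Zigzags}
Our substitute for a signature is the following decomposition. We need it only for $P$, and one decomposition will serve for all values of $\delta$.

\begin{definition}[zigzag]
A \emph{zigzag} of $P$ is given by $k\ge1$ integers $1\le c_1\le\dots\le c_k\le n$, called \emph{cuts}. The \emph{pieces} $[1,c_1],[c_1,c_2],\dots,[c_k,n]$ are labelled alternately \emph{rising} and \emph{falling}, starting with either label. A cut that follows a rising piece must maximize $P$ on its two pieces, and a cut that follows a falling piece must minimize $P$ on its two pieces.

The \emph{backtrack} of a rising piece is its drop, and that of a falling piece is its rise. The backtrack of the zigzag is the largest backtrack of a piece.
\end{definition}

We construct a zigzag by splitting at the largest backtrack, a step also used for maximum-scoring segment sets~\cite{C04}.

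\begin{lemma}\label{l:zigzag}
Given the tree of $P$ and $m\le n$, one can compute in $\Oh(m\log n)$ time a zigzag with at most $2m+1$ cuts whose backtrack $\beta$ satisfies $\beta/2\le d_F(P,Q)$ for all $Q$ of complexity~$m$.
\end{lemma}
\begin{proof}
Start with a rising and a falling piece, separated by a cut at a global maximum. Repeat the following $m$ times, stopping early if the current backtrack $\beta$ is zero. Take a piece $[l,r]$ with backtrack $\beta$. Suppose that it is rising; the other case is symmetric. Let $u<v$ attain its drop, and split it into $[l,u]$, $[u,v]$ and $[v,r]$, labelled rising, falling and rising. With the pieces in a heap, this takes $\Oh(\log n)$ time.

By the choice of $u$ and $v$ we have $P(u)=\max P[l,v]$ and $P(v)=\min P[u,r]$. So the result is a zigzag, and its backtrack is at most $\beta$. Moreover, $P(u)-P(v)=\beta$, we have $P(l)\le P(v)$ if $l$ was a cut, and $P(r)\ge P(u)$ if $r$ was a cut. Hence the values at consecutive cuts always differ by at least the current backtrack.

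If $\beta>0$ at the end, the values at the cuts go alternately down and up $2m$ times, each time by at least $\beta$. If $d_F(P,Q)<\beta/2$, then the values of $Q$ matched to them also go strictly down and up $2m$ times. This is impossible with $m-1$ edges.
\end{proof}

\section{Key Lemma}\label{s:key}
In this section we fix $\delta\ge0$ and a zigzag of $P$ with backtrack at most $2\delta$. Call a path \emph{anchored} if
\begin{itemize}
\item it visits the cut columns $c_1,\dots,c_k$,
\item every integer column $z<c_1$ has a free point on or below the path, and
\item every integer column $z>c_k$ has a free point on or above the path.
\end{itemize}

\begin{lemma}[Rerouting]\label{l:reroute}
Let $\gamma$ be an anchored path that does not visit the integer column $z$. Then $\gamma$ can be changed inside a rectangle $R$ so that it visits column $z$, as well as every row and column that has a free point in $R$. The new path is anchored and visits all rows and columns that $\gamma$ visits.
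\end{lemma}
\begin{proof}
Let $(z,t)$ be a point of $\gamma$. We may negate both time series, reverse both, or add a constant to both; the first two operations exchange the labels of the zigzag. So we may assume that
\[P(z)=\delta,\qquad Q(t)<0,\qquad\text{and the piece containing $z$ is rising.}\]
In particular, $Q\ge0$ in every row in which column $z$ has a free point.

Follow $\gamma$ forwards from $(z,t)$ to the first point $(s_2,t_2)$ with $Q(t_2)=0$. We reach such a point without leaving the piece. Indeed, if the piece ends in a cut $c$, then $\gamma$ has a free point in column $c$, and there $Q\ge P(c)-\delta\ge0$. Otherwise $z>c_k$, and column $z$ has a free point above $\gamma$.

Follow $\gamma$ backwards from $(z,t)$ to the first point $(s_1,t_1)$ such that $Q(t_1)=0$, or $P(s_1)=-\delta$, or $s_1$ is a cut. Such a point exists, because if no cut precedes $z$, then column $z$ has a free point below $\gamma$.

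Let $R=[s_1,s_2]\times[t_1,t_2]$. The stopping rules, and the bound $2\delta$ on the drop of $P$ on $[z,s_2]$, give
\[P\ge-\delta\ \text{ on }[s_1,s_2]\qquad\text{and}\qquad Q\le0\ \text{ on }[t_1,t_2].\]
Let $w$ be the leftmost minimizer of $P$ on $[s_1,s_2]$. Replace the part of $\gamma$ from $(s_1,t_1)$ to $(s_2,t_2)$ by
\[(s_1,t_1)\to(w,t_1)\to(w,t_2)\to(s_2,t_2).\]
If $Q(t_1)\ne0$, then $P(s_1)=-\delta$ or $s_1$ is the cut that starts the rising piece, and in both cases $w=s_1$. So the new path always meets each column of $R$ in a row where $Q=0$.

Now let $(s,u)\in R$ be free. Then
\[Q(u)-\delta\ \le\ -\delta\ \le\ P(w)\ \le\ P(s)\ \le\ Q(u)+\delta\ \le\ \delta.\]
Thus $|P(s)|\le\delta$, so the new path visits column $s$. Also $(w,u)$ is free, so it visits row $u$. Since $(z,t_2)$ is free, it visits column $z$.

For the last claim, consider any row or column. If it has a free point in $R$, it is now visited. Otherwise, none of its free points has changed its position relative to the path.
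\end{proof}

To obtain an anchored path from a few points, we define
\[\widehat P(s)=\bigl(P(s),\ \min P[1,s],\ \max P[1,s],\ \min P[s,n],\ \max P[s,n]\bigr),\]
and $\widehat Q(t)$ in the same way. A point $(s,t)$ is \emph{admissible} if $\|\widehat P(s)-\widehat Q(t)\|_\infty\le\delta$. All points of a free path are admissible, since the path matches the two prefixes and the two suffixes within distance $\delta$.

\begin{definition}[witness]
The \emph{grid lines} are the integer rows and the cut columns. A \emph{witness} is a sequence $(1,1)=p_1\le\dots\le p_r=(n,m)$ of admissible points on grid lines that contains a point of every grid line.
\end{definition}

\begin{lemma}[Key Lemma]\label{l:key}
For a zigzag with backtrack at most $2\delta$, a witness exists if and only if $d_F(P,Q)\le\delta$.
\end{lemma}
\begin{proof}
Every free path contains a witness. Conversely, given a witness, join consecutive points $(s,t)\le(s',t')$ by going up and then right if $s'\le c_1$, and right and then up otherwise. The resulting path visits all grid lines.

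It is also anchored. Let $z<c_1$. Since the witness meets column $c_1$, it has consecutive points with $s\le z<s'\le c_1$, so the path contains $(z,t')$. As $(s',t')$ is admissible,
\[\min Q[1,t']-\delta\le P(z)\le\max Q[1,t']+\delta.\]
By continuity of $Q$, column $z$ has a free point at or below $(z,t')$. For $z>c_k$, take consecutive points with $c_k\le s<z\le s'$. The path contains $(z,t)$, and the same argument applies to $Q[t,m]$.

Now apply \cref{l:reroute} until all integer columns are visited. The integer rows remain visited, so \cref{o:visit} gives $d_F(P,Q)\le\delta$.
\end{proof}

Free points in place of admissible ones would not suffice. Let $P$ have the vertices $2,3,1,4$ and the single cut $4$, let $Q$ have the vertices $0,-1,2$, and let $\delta=2$. The free points $(1,1)\le(3,2)\le(4,3)$ meet all grid lines, but no path visits both column $2$ and row $2$.

\section{Fréchet Distance Oracle}\label{s:oracle}

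\subparagraph*{The Data Structure.}
We store the tree of \cref{l:tree} for $P$, and the vertices of $P$ in an array sorted by value. This takes $\Oh(n)$ space and $\Oh(n\log n)$ time.

\subsection{Decision Algorithm}
We search for a witness by propagation from cell to cell, as in~\cite{AG95,BD24}. A \emph{cell} is the product of a piece of $P$ and an edge of $Q$. The rerouting belongs only to the analysis and is never executed.

\subparagraph*{The Query Algorithm.}
The input is a time series $Q$ of complexity $m\le n$ and a number $\delta$.
\begin{enumerate}[(A)]
\item Build the tree for $Q$, and compute the zigzag of \cref{l:zigzag} and its backtrack $\beta$.
\item Reject if $\delta<\beta/2$, or if $(1,1)$ or $(n,m)$ is not admissible.
\item Give the first cell the \emph{entry point} $(1,1)$, and process the cells row by row from left to right. For the right side and for the top side of a cell, find the smallest admissible point of that side that is greater than or equal to some entry point of the cell. If it exists, make it an entry point of the neighbouring cell across that side.
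\item Accept if and only if the last cell has an entry point.
\end{enumerate}

\begin{theorem}\label{t:decision}
The algorithm decides whether $d_F(P,Q)\le\delta$ in $\Oh(m^2\log n)$ time.
\end{theorem}
\begin{proof}
Suppose that the algorithm accepts. Tracing the entry points back from the last cell and appending $(n,m)$ gives a witness. Since $\beta\le2\delta$, \cref{l:key} yields $d_F(P,Q)\le\delta$.

Conversely, suppose that there is a free path. Its points are admissible, and $\delta\ge\beta/2$ by \cref{l:zigzag}, so (B) does not reject. The path runs through a sequence of cells from the first to the last, each being the right or upper neighbour of its predecessor. By induction, each of these cells receives an entry point that is less than or equal to the point where the path enters it. So the algorithm accepts.

There are $\Oh(m^2)$ cells, each with at most two entry points. It remains to find, in $\Oh(\log n)$ time, the first admissible point in a given segment of a grid line. Consider row $j$; cut columns are handled in the same way with $P$ and $Q$ exchanged. We obtain $\widehat Q(j)$ from \cref{l:tree}(a). The last four coordinates of $\widehat P(s)$ are continuous and monotone in $s$, so their conditions confine $s$ to a closed interval. Its ends are found by a constant number of searches as in \cref{l:tree}(b), starting from $1$ or $n$, each followed by interpolation on one edge. Intersect the segment with this interval. If the first remaining point is not free, one more search finds where $P$ next reaches the nearer end of $[Q(j)-\delta,Q(j)+\delta]$.
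\end{proof}

\subsection{Critical values}
The zigzag does not depend on $\delta$. Let $W$ consist of the vertices of $Q$ and the coordinates of $\widehat P(c)$ for all cuts $c$, so that $|W|=\Oh(m)$. The \emph{critical values} are
\[\beta/2,\qquad |x-y|/2\ \text{ for }x,y\in W,\qquad |P(i)-Q(j)|\ \text{ for integers }i,j.\]

\begin{lemma}\label{l:critical}
The distance $d_F(P,Q)$ is a critical value.
\end{lemma}
\begin{proof}
Suppose that $\delta=d_F(P,Q)$ is not critical. Then $\delta>\beta/2$, and we can choose $\delta'\in(\beta/2,\delta)$ such that $[\delta',\delta]$ contains no critical value. As $\varepsilon$ moves from $\delta$ to $\delta'$, the numbers $P(i)$ and $Q(j)\pm\varepsilon$ keep their relative order, including ties. So there is an increasing bijection $\varphi$ of $\mathbb{R}$ that fixes every $P(i)$ and maps every $Q(j)\pm\delta$ to $Q(j)\pm\delta'$.

Applying $\varphi$ edge by edge gives an increasing bijection $f$ of $[1,n]$ that fixes the integers and satisfies $P\circ f=\varphi\circ P$. Hence $\widehat P(f(s))$ arises from $\widehat P(s)$ by applying $\varphi$ to each coordinate. For an integer $j$, all coordinates of $\widehat Q(j)$ are vertices of $Q$. So if $(s,j)$ is admissible for $\delta$, then $(f(s),j)$ is admissible for $\delta'$.

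The coordinates of $\widehat P(c)$ for a cut $c$ are vertices of $P$ and lie in $W$. So the same argument gives an increasing bijection $g$ of $[1,m]$ that fixes the integers and has the corresponding property for the cut columns. Then $(s,t)\mapsto(f(s),g(t))$ maps a witness for $\delta$ to a witness for $\delta'$. By \cref{l:key}, $d_F(P,Q)\le\delta'$, a contradiction.
\end{proof}

\begin{theorem}\label{t:oracle}
A time series $P$ of complexity $n$ can be preprocessed in $\Oh(n\log n)$ time into a data structure of size $\Oh(n)$ that computes $d_F(P,Q)$ in $\Oh(m^2\log^2 n)$ time for every time series $Q$ of any complexity $m\le n$.
\end{theorem}
\begin{proof}
The critical values are contained in $2m+1$ sorted lists with constant-time access. For each $j$, the sorted array implicitly provides the list of all $P(i)-Q(j)$ and the list of all $Q(j)-P(i)$. We sort the other $\Oh(m^2)$ values explicitly.

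We search the lists by the standard weighted median method (cf.~\cite{JM78}). Weight the median of each non-empty list by the length of the list, and apply \cref{t:decision} to the weighted median $\delta$ of these medians. If $d_F(P,Q)\le\delta$, record $\delta$ and discard all values that are at least~$\delta$. Otherwise, discard all values that are at most $\delta$. Discarding takes one binary search per list, so a round takes $\Oh(m^2\log n)$ time.

In each round, lists holding at least half of the remaining values lose at least half of their entries. So all lists are empty after $\Oh(\log n)$ rounds. By \cref{l:critical}, $d_F(P,Q)$ is in one of the lists, and it can only be discarded in a round that records it. It is therefore the smallest recorded value.
\end{proof}

Building the data structure and asking one query gives the bound for the imbalanced case.

\begin{corollary}
For $\alpha\in[0,1]$, the Fréchet distance of two time series of complexities $n$ and $n^\alpha$ can be computed in $\Oh(n^{2\alpha}\log^2 n+n\log n)$ time.
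\end{corollary}

\section{Fréchet Distance Oracle with Subcurve Queries}
Since the zigzag is computed at query time, subcurves need no further preprocessing.

\begin{theorem}\label{t:subcurve}
Given reals $1\le a\le b\le n$ and a time series $Q$ of complexity $m\le n$, the data structure of \cref{t:oracle} decides whether $d_F(P[a,b],Q)\le\delta$ in $\Oh(m^2\log n)$ time, and computes $d_F(P[a,b],Q)$ in $\Oh(m^2\log^2 n)$ time.
\end{theorem}
\begin{proof}
The vertices of $P[a,b]$ are $P(a)$, a range of vertices of $P$, and $P(b)$. So the tree of $P$ answers the queries of \cref{l:tree} for $P[a,b]$ with constant extra work, and we can run the same algorithms. In the search we keep the implicit lists for all of $P$, since extra candidates do no harm. We add the $2m$ values $|P(a)-Q(j)|$ and $|P(b)-Q(j)|$ to the explicit list.
\end{proof}

\section{Conclusions}
On the line, it suffices to match the vertices of $Q$ and $\Oh(m)$ vertices of $P$, in order and at admissible points. Every other vertex of $P$ can then be added by a local change of the path. This yields the oracle of Blank and Driemel with linear space and elementary data structures. Our query time equals theirs, and we leave open whether its logarithmic factors can be removed.

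\appendix

\section{Decision Time in Terms of Signature Sizes}\label{s:appendix}
Let $s_P$ be the least complexity of a time series within Fréchet distance $\delta$ of $P$, and define $s_Q$ likewise. A $\delta$-signature has Fréchet distance at most $\delta$ to its curve~\cite{DKS16}. So the following theorem implies the bound of~\cite{BD24}, in which $s_P$ and $s_Q$ are the complexities of the $\delta$-signatures.

\begin{theorem}
The data structure of \cref{t:oracle} can decide whether $d_F(P,Q)\le\delta$ in $\Oh((s_Ps_Q+m)\log n)$ time.
\end{theorem}
\begin{proof}
Run the splitting procedure of \cref{l:zigzag} on each curve until its backtrack is at most $2\delta$. By that lemma, this needs at most $s_P$ splits for $P$ and at most $s_Q\le m$ splits for $Q$, and we may reject if $m$ splits do not suffice for $P$. If $P$ has a single cut, steps (B)--(D) with this zigzag take $\Oh(m\log n)$ time. Otherwise $P$ has at least two \emph{inner} pieces, that is, pieces other than the first and the last.

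Keep the cells over the first and the last piece of $P$. Over each inner piece, use \emph{coarse} cells instead: the products of that piece with the pieces of $Q$ of positive length. Run steps (B)--(D), where a cell now passes an entry point to every right or upper neighbour through their common boundary segment. There are $\Oh(s_Ps_Q+m)$ pairs of neighbours. Only cells over the first inner piece can have more than two entry points, and only cells over the last inner piece can pass on more than two. This gives the running time. If $d_F(P,Q)\le\delta$, the algorithm accepts by the induction in \cref{t:decision}.

If it accepts, we obtain a non-decreasing sequence of admissible points from $(1,1)$ to $(n,m)$ in which consecutive points share a cell. It meets all cut columns of $P$ and all cut rows of $Q$. Join consecutive points by two axis-parallel segments. Over the first piece of $P$ go up first, and over the last piece go right first. In a coarse cell, go right first if the cell belongs to the first piece of $Q$, and up first otherwise.

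As in \cref{l:key}, this path is anchored. Every integer row missed by the sequence is crossed in a coarse cell, so by the same argument the path is also anchored with the roles of $P$ and $Q$ exchanged. Rerouting preserves both properties, because the last paragraph of the proof of \cref{l:reroute} applies to rows and columns alike. So we can apply that lemma to all unvisited integer columns and then, with the roles exchanged, to all unvisited integer rows. \Cref{o:visit} gives $d_F(P,Q)\le\delta$.
\end{proof}

\end{document}
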